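\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\M{\textsc{Multicut}}
\def\VM{\textsc{Vertex Multicut}}
\def\LM{\textsc{List Multicut}}
\def\AS{\textsc{Almost 2-SAT}}

\begin{document}

\title{A short proof that Multicut is FPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a graph on $n$ vertices and some pairs of vertices called
\emph{requests}, the \M{} problem asks whether $k$ deletions suffice to
disconnect every request. Bousquet, Daligault and Thomass\'e, and independently
Marx and Razgon, proved that it is fixed-parameter tractable. We give a short
self-contained proof whose only subroutines are maximum flow and 2-SAT. It needs
no important separators, linear programming or flow augmentation. The algorithm
is deterministic. It runs in time $k^{O(k)}n^{O(1)}$ for edge deletions and
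$2^{O(k^2\log k)}n^{O(1)}$ for vertex deletions.
\end{abstract}

\maketitle

\section{Introduction}

One flow computation separates two vertices of a graph optimally. When several
pairs must be separated at once, the problem is NP-hard, already for three
pairs~\cite{DJPSY}. One can still hope to confine the difficulty to the number
$k$ of deletions. A problem with parameter $k$ is \emph{fixed-parameter
tractable} (FPT) if its instances of size $n$ can be solved in time $f(k)n^c$,
where $c$ does not depend on $k$.

Let $G=(V,E)$ be a graph and let $R$ be a set of pairs of distinct vertices,
called \emph{requests}. A \emph{request path} is a path whose ends form a
request. An \emph{edge-multicut} is a set of edges meeting all request paths. A
\emph{vertex-multicut} is a set of vertices meeting all request paths, possibly
at their ends.

\begin{quote}
\M{} (resp.\ \VM{}):\\
\textbf{Input}: A graph $G$, requests $R$, an integer $k$.\\
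\textbf{Parameter}: $k$.\\
\textbf{Output}: An edge-multicut (resp.\ vertex-multicut) of size at most $k$,
or FALSE if there is none.
\end{quote}

We give a new proof that both problems are FPT (Theorems~\ref{vertex}
and~\ref{edge}). The vertex case is treated first, and the edge case follows by
taking a line graph.

Marx~\cite{Marx} proved tractability when the number of requests is a second
parameter, and introduced important separators for this purpose. The general
question was settled in 2010 by two independent proofs. Bousquet, Daligault and
Thomass\'e~\cite{BDT} simplify the instance to a bounded number of paths, using
irrelevant requests and Dilworth's theorem, and finish with 2-SAT. Marx and
Razgon~\cite{MR} proceed in four steps: iterative compression, removal of the
so-called shadow by sampling important separators, reduction to components with
two attachment vertices, and a call to the \AS{} algorithm of Razgon and
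O'Sullivan~\cite{RO}.

The sampling step was improved by Chitnis et al.~\cite{CCHM}. Recently Chu et
al.~\cite{Chu} redesigned the two middle steps and reached time
$k^{O(k)}n^{O(1)}$ for both problems. They use a hitting lemma for important
separators in the second step, and the half-integral relaxation of
\textsc{Multiway Cut} and its dual in the third. Our bound matches theirs for
edges and is weaker for vertices. Anand et al.~\cite{ALLS} obtain almost linear
dependence on the input size in the edge case. Shadow removal can also be
replaced by the flow augmentation theorem~\cite{KKPW}, which in addition handles
weights~\cite{KMPSW}.

Here is the idea of our proof. Give distinct labels to the components left by a
solution. Edges then become equalities between labels, and requests become
disequalities. If every vertex had only two possible labels, these constraints
would be 2-SAT clauses. So we look for a set $U$ of vertices, containing the
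solution, on which two labels per vertex are enough. Iterative compression gives
a multicut $Y$ of size at most $k+1$, and the labels will be the components
which meet $Y$. Two tasks remain, and we perform them independently, without
modifying the graph.
\begin{itemize}
\item The set $U$ must avoid the components which miss $Y$. We test each vertex
by following a single sequence of at most $k+1$ minimum cuts from it towards~$Y$.
\item Each vertex must get two labels. We cover each component which meets $Y$
by a minimum isolating cut. These cuts may overlap, but no vertex is in three of
them, and the list of a vertex just records which ones contain it.
\end{itemize}
Both tasks rest on the same two facts: a minimum cut grows when it is pushed
past its extreme position, and trimming the overlaps of a few sets does not
increase their total boundary. The first fact also solves \AS{}. There is no
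sequence of equivalent instances to maintain, since every labelling which
satisfies the constraints gives a multicut, whatever the lists are.

The two facts are proved in Section~\ref{connectivity}. The set $U$ and the
lists are built in Section~\ref{reduction}, and the resulting problem is solved
in Section~\ref{list}. Section~\ref{edges} deals with edges.

\emph{Sources of the ideas.} The overall plan and the notion of shadow are due
to Marx and Razgon~\cite{MR}, and the sets $T(v)$ of Section~\ref{list} play the
role of their torso operation. The closest work is that of Chu et
al.~\cite{Chu}. They colour the vertices in two colours and discard those having
a red important separator. Our test keeps the colouring but enumerates no
separators. Its sequence of cuts is the one behind the argument of Chen, Liu and
Lu~\cite{CLL} and the hitting lemma of Korhonen and Lokshtanov~\cite{KL}, which
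\cite{Chu} uses in the analysis and which we turn into the test itself.
Branching on isolating cuts appears in~\cite{Xiao,Chu}. For edge cuts, it is
known that no vertex lies in three minimum isolating cuts~\cite{HO,HHS}, and
Lemma~\ref{trim} is a vertex form of the count in~\cite{HHS}. We use this fact
in place of the reduction to two attachment vertices. The proof of
Theorem~\ref{almost} is that of Kratsch and Wahlstr\"om~\cite{KW}, and is
included so that no FPT algorithm is used as a black box.

\section{Preliminaries}

Until Section~\ref{edges}, \emph{multicut} means vertex-multicut. For a set $X$
of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$.
In a digraph, it is the set of vertices outside $X$ which receive an arc from
$X$. We write $N[X]=X\cup N(X)$ and $\delta(X)=|N(X)|$. Running times are stated
for $k\geq 2$, and smaller values of $k$ cost no more.

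We need a second deletion problem. Deleting a variable from a formula means
removing all the clauses in which it occurs. Likewise, deleting a vertex removes
its requests.

\begin{quote}
\AS{}:\\
\textbf{Input}: A conjunction $F$ of clauses with one or two literals, an
integer $k$.\\
\textbf{Parameter}: $k$.\\
\textbf{Output}: A set of at most $k$ variables whose deletion makes $F$
satisfiable, or FALSE if there is none.
\end{quote}

\emph{Branchings.} To \emph{branch} over some choices is to run the rest of the
algorithm once for each of them. Whatever a branch returns will be a valid
solution, so it is enough to show that one branch succeeds.

\emph{Compression.} In the \emph{disjoint version} of \VM{} or \AS{}, we are
also given a solution $Y$ of size at most $k+1$. We must return a solution of
size at most $k$ or FALSE, and FALSE is allowed only if no solution of size at
most $k$ is disjoint from $Y$. The next lemma is the iterative compression of
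Reed, Smith and Vetta~\cite{RSV}, applied to multicuts in~\cite{MR09}.

\begin{lemma}\label{compress}
An instance of either problem with $n$ vertices or variables can be solved by at
most $2^{k+1}n$ calls to the disjoint version. Each call is made on an instance
obtained by deletions, with parameter at most $k$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Otherwise, delete one element $v$ and solve the
remaining instance recursively. If the answer is FALSE, so is ours. If not,
adding $v$ to the answer gives a solution $Y$ of size at most $k+1$. Branch over
the intersection $Y'$ of $Y$ with a solution of size at most $k$, delete $Y'$,
and call the disjoint version with $Y\setminus Y'$ and $k-|Y'|$.
\end{proof}

\section{Connectivity in polynomial time}\label{connectivity}

\subsection{Extreme cuts}
For two sets $A,B$ of vertices of a graph or digraph, let
\[
\lambda(A,B)=\min\{\delta(X): A\subseteq X\subseteq B\},
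\]
with $\lambda(A,B)=\infty$ if $A\not\subseteq B$. A set attaining the minimum is
\emph{optimal}. Enlarging $A$ or shrinking $B$ never decreases $\lambda$. The
following lemma is classical.

\begin{lemma}\label{push}
If $A\subseteq B$, there is a largest optimal set $X^+$ and a smallest optimal
set $X^-$, and both can be computed in polynomial time. Moreover:
\begin{enumerate}
\item $\lambda(A\cup\{v\},B)>\lambda(A,B)$ if and only if $v\notin X^+$;
\item $\lambda(A,B\setminus\{v\})>\lambda(A,B)$ if and only if $v\in X^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\delta(X)=|N[X]|-|X|$ is submodular, because
$N[X\cup X']=N[X]\cup N[X']$ and $N[X\cap X']\subseteq N[X]\cap N[X']$. So
optimal sets are closed under union and intersection. This gives $X^+$, $X^-$
and the two equivalences, which reduce the computation of these sets to that of
$\lambda$. To compute $\lambda(A,B)$, replace each vertex $v$ by an arc $v_1v_2$
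of capacity one, and each arc $uv$ by an arc $u_2v_1$ of infinite capacity (an
edge counts as two arcs). Then take a minimum cut from $\{v_2:v\in A\}$ to
$\{v_2:v\notin B\}$.
\end{proof}

In an undirected graph, we say that $X$ \emph{isolates $A$ from $T$} if
$A\subseteq X$ and $N[X]\cap T=\emptyset$. The least value of $\delta$ on such
sets is $\mu(A,T):=\lambda(A,V\setminus N[T])$. When it is finite, we denote the
largest optimal set by $M(A,T)$. By definition,
\begin{equation}\label{between}
A\subseteq X\subseteq M(A,T)\quad\Longrightarrow\quad\delta(X)\geq\mu(A,T).
\end{equation}

\subsection{Trimming overlaps}

\begin{lemma}\label{trim}
Let $X_1,X_2,X_3$ be sets of vertices of an undirected graph, and let
$X_i'=X_i\setminus\bigcup_{j\neq i}N[X_j]$. Then
\[
\delta(X'_1)+\delta(X'_2)+\delta(X'_3)\leq\delta(X_1)+\delta(X_2)+\delta(X_3).
\]
The inequality is strict if $X_1\cap N(X_2)\cap N[X_3]\neq\emptyset$.
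\end{lemma}

\begin{proof}
We compare the contributions of a vertex $u$ to the two sides. Note that
$N(X'_i)$ is disjoint from $X_j$ when $j\neq i$.

If $u$ is in none of the sets $X_i$, then $u\in N(X'_i)$ implies $u\in N(X_i)$.
If $u$ is in at least two of them, it contributes nothing to the left side.
Suppose that $u$ is in $X_i$ only. On the left, it can only be counted in
$N(X_i')$. If it is, then $u\in X_i\setminus X_i'$, so $u\in N(X_j)$ for some
$j\neq i$ and it is counted on the right. This proves the inequality.

Now let $u\in X_1\cap N(X_2)\cap N[X_3]$. If $u\in X_3$, it contributes $0$ on
the left and $1$ on the right. Otherwise it contributes at most $1$ on the left
and $2$ on the right.
\end{proof}

\section{Reducing \VM{} to \LM{}}\label{reduction}

\subsection{List Multicut}
Let $U$ be a set of vertices, each $u\in U$ having a list $L(u)$ of two integers
called \emph{labels}. A multicut $S$ \emph{fits} $(U,L)$ if $S\subseteq U$ and
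the components of $G\setminus S$ can be given pairwise distinct labels so that,
for every $u\in U\setminus S$, the label of the component of $u$ is in $L(u)$.

\begin{quote}
\LM{}:\\
\textbf{Input}: A graph $G$, requests $R$, an integer $k$, a multicut $U$ of any
size, a list $L(u)$ of two labels for each $u\in U$.\\
\textbf{Parameter}: $k$.\\
\textbf{Output}: A multicut of size at most $k$, or FALSE. The latter is allowed
only if no multicut of size at most $k$ fits $(U,L)$.
\end{quote}

A graph is \emph{claw-free} if no vertex has three pairwise nonadjacent
neighbours. This case will give the better bound for edges.

\begin{theorem}\label{reduce}
Given $G$, $R$, $k$ and a multicut $Y$ of size at most $k+1$, one can compute in
time $2^{O(k^2\log k)}n^{O(1)}$ a family of pairs $(U,L)$, with $Y\subseteq U$,
having the following property. If some multicut of size at most $k$ is disjoint
from $Y$, then some multicut of size at most $k$ fits one of the pairs. For
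claw-free graphs, the time is $k^{O(k)}n^{O(1)}$.
\end{theorem}

We prove this in the next three subsections.

\subsection{The solution $S$}
Let $S_0$ be a multicut of size at most $k$ disjoint from $Y$, and let $H_0$ be
the union of the components of $G\setminus S_0$ which meet $Y$. Then
$\delta(H_0)\leq k$. Choose $H\subseteq H_0$ inclusion-wise minimal subject to
\[
Y\subseteq H\quad\text{and}\quad\delta(H)\leq k,
\]
and let $S=N(H)$. The set $S$ is a multicut. Indeed, a request path avoiding $S$
would meet $Y$, hence stay inside $H$, hence avoid $S_0$.

The components $H_1,\dots,H_p$ of $G[H]$ are components of $G\setminus S$. Each
of them meets $Y$ by minimality of $H$, so $p\leq k+1$. The set
$K=V\setminus N[H]$ of the remaining vertices is the \emph{shadow}. All these
sets are unknown to the algorithm. We will find a pair $(U,L)$ which $S$ fits.

\subsection{Avoiding the shadow}
We want $U$ to contain $S$ and to be disjoint from $K$. The minimality of $H$
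prevents minimum cuts from leaving the shadow.

\begin{lemma}\label{trap}
If $C\subseteq K$, then $\mu(C,Y)\leq k$ and $N[M(C,Y)]\cap H=\emptyset$.
\end{lemma}

\begin{proof}
Since $N(K)\subseteq S$, the set $K$ isolates $C$ from $Y$ and
$\mu(C,Y)\leq k$. Let $M=M(C,Y)$. Lemma~\ref{trim}, applied to $H$, $M$ and
$\emptyset$, gives
\[
\delta(H\setminus N[M])+\delta(M\setminus N[H])\leq\delta(H)+\delta(M).
\]
The set $M\setminus N[H]$ contains $C$, so
$\delta(M\setminus N[H])\geq\delta(M)$ by~\eqref{between}. Thus
$\delta(H\setminus N[M])\leq k$. As $H\setminus N[M]$ contains $Y$, it is equal
to $H$.
\end{proof}

Given a set $Q$ of vertices, we \emph{test} a vertex $v$ by starting with
$C=\{v\}$ and repeating the following round.
\begin{enumerate}
\item If $\mu(C,Y)>k$, accept $v$ and stop.
\item Let $M=M(C,Y)$. If $N(M)\subseteq Q$, reject $v$ and stop.
\item Add $N(M)\setminus Q$ to $C$.
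\end{enumerate}
By Lemma~\ref{push}, step~(3) increases $\mu(C,Y)$. It is therefore executed at
most $k+1$ times, and adds at most $k$ vertices each time. Let $U_Q$ be the set
of accepted vertices. It is computed in polynomial time, and it contains $Y$
since $\mu(\{y\},Y)=\infty$ for $y\in Y$.

\begin{lemma}\label{test}
There is a set $Z$ of at most $k^2(k+1)$ vertices, disjoint from $S$, such that
$S\subseteq U_Q\subseteq S\cup H$ whenever $S\subseteq Q\subseteq V\setminus Z$.
\end{lemma}

\begin{proof}
Suppose that $S\subseteq Q$ and test a vertex $v\in K$. By Lemma~\ref{trap}, as
long as $C\subseteq K$, we do not accept and $N(M)$ avoids $H$. The vertices
added to $C$ are then in neither $H$ nor $S$, so $C$ stays inside $K$. Hence $v$
is rejected, and $U_Q\subseteq S\cup H$.

Now test a vertex $s\in S$ with $Q=S$. There is a path from $s$ to $Y$ whose
other vertices are all in $H$. In every round, its first vertex outside $M$
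belongs to $N(M)\setminus S$. So $s$ is never rejected, and is eventually
accepted. Let $Z$ be the set of all vertices added at step~(3) in these $|S|$
tests. If $S\subseteq Q\subseteq V\setminus Z$, then
$N(M)\setminus Q=N(M)\setminus S$ in each of their rounds. The tests thus run
identically with $Q$, and $S\subseteq U_Q$.
\end{proof}

A uniformly random $Q$ is suitable with probability at least
$2^{-k-k^2(k+1)}$. Hashing modulo a prime, as in~\cite{FKS}, does better
deterministically.

\begin{lemma}\label{hash}
One can list in time $k^{O(k)}n^{O(1)}$ a family of sets $Q$, one of which
satisfies $S\subseteq Q\subseteq V\setminus Z$.
\end{lemma}

\begin{proof}
Identify $V$ with $\{1,\dots,n\}$. The product of the numbers $|s-z|$, for
$s\in S$ and $z\in Z$, has at most $t=\lceil k^3(k+1)\log_2 n\rceil$ prime
divisors. So one of the first $t+1$ primes, say $q$, does not divide it. The
vertices congruent modulo $q$ to an element of $S$ form a suitable set $Q$. We
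try each of these primes, and each set of at most $k$ residues. The primes are
$O(t^2)$ by Chebyshev's bound, so there are $(k\log n)^{O(k)}$ choices. This is
at most $k^{O(k)}n$, because $(\ln n)^a\leq a^an$ for all $a>0$.
\end{proof}

\subsection{Two labels per vertex}
Let $\sigma=2k$ if $G$ is claw-free, and $\sigma=k(k+1)$ otherwise. In a
claw-free graph, a vertex of $S$ has neighbours in at most two of the sets
$H_i$. So in both cases $\sum_i\delta(H_i)\leq\sigma$.

\begin{lemma}\label{two}
One can list in time $\sigma^{O(\sigma)}n^{O(1)}$ a family of tuples
$(D_1,D_2,\dots)$ of vertex sets such that no vertex is in three sets of the
same tuple, and one tuple satisfies $H_i\subseteq D_i$ for $i=1,\dots,p$.
\end{lemma}

\begin{proof}
We branch over the ordered partitions $(A_1,A_2,\dots)$ of $Y$ into nonempty
parts, and then grow these sets recursively. At a node of the recursion, let
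\[
B_i=\bigcup_{j\neq i}A_j\quad\text{and}\quad\mu_i=\mu(A_i,B_i).
\]
If $\sum_i\mu_i>\sigma$, we abandon the node. Otherwise, let $D_i$ be the union
of the components of $G[M(A_i,B_i)]$ which meet $A_i$. We have
$N(D_i)\subseteq N(M(A_i,B_i))$, so $\delta(D_i)=\mu_i$ by~\eqref{between}. We
output $(D_1,D_2,\dots)$. Then, for each $i$ and each $u\in N(D_i)$, we create a
child in which $u$ is added to $A_i$.

A node has at most $\sigma$ children. In a child, $\mu_i$ has increased by
Lemma~\ref{push}, and no other $\mu_j$ has decreased. Hence the depth is at most
$\sigma+1$, which gives the time bound.

Call a node \emph{correct} if it has $p$ sets and $A_i\subseteq H_i$ for all
$i$. The partition of $Y$ into the sets $Y\cap H_i$ is correct. A correct node
is not abandoned, since $H_i$ isolates $A_i$ from $B_i$. If
$H_i\not\subseteq D_i$ at a correct node, then the connected set $H_i$ contains
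a vertex of $N(D_i)$, so the node has a correct child. A deepest correct node
therefore satisfies $H_i\subseteq D_i$ for all $i$.

Finally, suppose that at some node a vertex $v$ lies in three sets, say
$D_1,D_2,D_3$. Follow a path of $G[D_1]$ from $v$ to $A_1$. As $A_1$ is disjoint
from $D_2$, the path has a first vertex outside $D_2\cap D_3$. Up to exchanging
$D_2$ and $D_3$, this vertex is in $D_1\cap N(D_2)\cap N[D_3]$. By
Lemma~\ref{trim}, one of the three trimmed sets satisfies
$\delta(D_i')<\delta(D_i)=\mu_i$. But $A_i\subseteq D'_i\subseteq D_i$, because
$N[D_j]$ avoids $A_i$ for $j\neq i$. This contradicts~\eqref{between}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduce}]
For each set $Q$ of Lemma~\ref{hash} and each tuple of Lemma~\ref{two}, we
output $U=U_Q$ with the lists $L(u)=\{i:u\in D_i\}$, completed arbitrarily to
size two. For the right choices, $S\subseteq U\subseteq S\cup H$ by
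Lemma~\ref{test}, and $i\in L(u)$ whenever $u\in U\cap H_i$. Give label $i$ to
$H_i$, and new labels to the components of the shadow. This shows that $S$ fits
$(U,L)$.
\end{proof}

\section{\LM{} is FPT}\label{list}

\subsection{Reducing to 2-SAT with deletions}

\begin{lemma}\label{encode}
\LM{} reduces in polynomial time to \AS{} with the same parameter.
\end{lemma}

\begin{proof}
For a vertex $x$, let $T(x)$ be the set of all $u\in U$ for which there is an
$xu$-path meeting $U$ only in $u$. In particular, $T(x)=\{x\}$ if $x\in U$. We
take a variable $c_u\in L(u)$ for each $u\in U$, and the constraints
\begin{align*}
c_u&=c_{v}&&\text{for every edge $xy$ and all $u\in T(x)$, $v\in T(y)$,}\\
c_u&\neq c_{v}&&\text{for every request $xy$ and all $u\in T(x)$, $v\in T(y)$.}
\end{align*}
We allow $u=v$. Each variable has two values, so it can be viewed as Boolean,
and each combination of values forbidden by a constraint is excluded by a clause
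with one or two literals. Deleting a variable removes the constraints on it.

Suppose that a multicut $S$ fits $(U,L)$. Delete the variables of $S$, and let
each other $c_u$ be the label of the component of $u$ in $G\setminus S$. If
$u\in T(x)\setminus S$, then $x$ lies in this component, because $S\subseteq U$.
Hence all the remaining constraints hold.

Conversely, suppose that the constraints can be satisfied after deleting the
variables of some set $S\subseteq U$. We show that $S$ is a multicut. Otherwise,
let $P$ be an $xy$-path in $G\setminus S$, where $xy$ is a request. Since $U$ is
a multicut, $P$ meets $U$, say in $u_1,\dots,u_m$ in this order. For $j<m$, the
edge of $P$ leaving $u_j$ imposes $c_{u_j}=c_{u_{j+1}}$. The request imposes
$c_{u_1}\neq c_{u_m}$, a contradiction.
\end{proof}

\subsection{Deleting variables}

\begin{theorem}[\cite{RO,KW}]\label{almost}
\AS{} can be solved in time $2^{O(k)}n^{O(1)}$.
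\end{theorem}

\begin{proof}
By Lemma~\ref{compress}, it suffices to solve the disjoint version, with a given
solution $Y$. Compute a satisfying assignment of the formula with $Y$
deleted~\cite{APT}, and negate variables so that this assignment is false
everywhere. Branch over the truth values of $Y$ and substitute them, abandoning
the branch if a clause becomes false. Each remaining clause has the form $(v)$
or $(\neg u\vee v)$, or is \emph{negative}, that is, has only negative literals.

Form a digraph on the remaining variables and a root $r$, with an arc $rv$ for
each clause $(v)$ and an arc $uv$ for each clause $(\neg u\vee v)$. Call a set
$X$ \emph{safe} if it contains $r$ and omits at least one variable of every
negative clause. If $X$ is safe, we satisfy the formula by deleting $N(X)$,
setting the variables of $X$ to true, and setting the others to false.
Conversely, given a solution and a satisfying assignment, the root and the true
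undeleted variables form a safe set $X$, and all of $N(X)$ is deleted. So we
look for a safe set with $\delta(X)\leq k$.

We search for it inside a set $B$, initially the set of all vertices. If
$\lambda(\{r\},B)>k$, we abandon the branch. Otherwise, let $X^-$ be the
smallest optimal set. If it is safe, we are done. If not, it contains all the
variables of some negative clause. Every safe set omits one of these at most two
variables, and we branch over which one to remove from $B$. By Lemma~\ref{push},
this increases $\lambda(\{r\},B)$. The search tree is thus binary, with depth at
most $k+1$.
\end{proof}

\begin{theorem}\label{vertex}
\VM{} can be solved deterministically in time $2^{O(k^2\log k)}n^{O(1)}$, and in
time $k^{O(k)}n^{O(1)}$ on claw-free graphs.
\end{theorem}

\begin{proof}
By Lemma~\ref{compress}, it suffices to solve the disjoint version; note that
deletions preserve claw-freeness. Each pair $(U,L)$ of Theorem~\ref{reduce}
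gives an instance of \LM{}, since $U$ contains the multicut $Y$. We solve these
instances by Lemma~\ref{encode} and Theorem~\ref{almost}. We return any multicut
found, and FALSE if there is none.
\end{proof}

The first bound also holds when some vertices are declared undeletable, as
in~\cite{BDT}. Replace each such vertex by a clique of $k+1$ copies, which
inherit its edges and requests. A multicut of $G$ made of deletable vertices
remains a multicut. Conversely, a multicut of size at most $k$ of the new graph
spares one copy of each undeletable vertex, so its other vertices form a
multicut of $G$.

\section{Edge Multicut is FPT}\label{edges}

\begin{theorem}\label{edge}
\M{} can be solved deterministically in time $k^{O(k)}n^{O(1)}$.
\end{theorem}

\begin{proof}
An edge whose ends form a request belongs to every edge-multicut. We delete
these edges and decrease $k$ accordingly, returning FALSE if it becomes
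negative. Let $G'$ be the line graph of what remains. For every request $xy$,
every edge $e$ at $x$ and every edge $f$ at $y$, make $ef$ a request of $G'$.
For a set $F$ of edges, $x$ and $y$ are connected in $G\setminus F$ if and only
if some such $e$ and $f$ are outside $F$ and connected in $G'\setminus F$. So
the edge-multicuts of $G$ are exactly the vertex-multicuts of $G'$. Line graphs
are claw-free, and Theorem~\ref{vertex} applies.
\end{proof}

\end{document}
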